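\documentclass[12pt,a4paper]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\CU{\mathcal{U}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Trace certificates and an $n^{7/10}$ bound for the weak Banach--Mazur distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Ader decomposition of Grundbacher and Kobos is a necessary condition for two convex bodies to be in a position attaining their Banach--Mazur distance. It yields a trace inequality which, if valid globally, would certify optimality. The best lower bound that such certificates can give is the weak Banach--Mazur distance of Tomczak-Jaegermann, whose maximal order of growth is a long-standing problem. We show that the weak distance between any two $n$-dimensional normed spaces is at most $n^{7/10}$ up to logarithmic factors. The previously known exponents were $13/14$ and, very recently, $5/6$. The bound follows from an estimate on all eigenvalues of a trace certificate, which we obtain by iterating the certificate on Gaussian vectors. As an application, the projective and injective norms on the tensor product of any two $n$-dimensional spaces differ by a factor of at least $n^{3/10}$ up to logarithms, improving the exponent $1/6$ of Aubrun, Lami, Palazuelos, Szarek, and Winter.
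\end{abstract}

\section{Introduction and Results}

An upper bound on the Banach--Mazur distance between two convex bodies requires only one good position, whereas a lower bound has to exclude all positions at once. It is therefore natural to look for dual objects that certify lower bounds, as is done in convex optimization. The goal of this paper is to estimate how much the natural dual objects can certify in high dimensions. This turns out to be a classical question in the local theory of normed spaces.

We consider origin-symmetric convex bodies, which we identify with finite-dimensional real normed spaces. For spaces $X,Y$ of the same dimension, the \emph{Banach--Mazur distance} is
\[
	d_{BM}(X,Y) = \inf \{ \|T\| \|T^{-1}\| : T \colon X \to Y \text{ invertible} \}.
\]
John's theorem gives $d_{BM}(X,Y) \leq n$ in dimension $n$, and Gluskin \cite{gluskin} showed that this order is attained. We refer to \cite{tomczak} and to the recent survey \cite{lassakszarek} for background.

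Our starting point is the optimality condition of Grundbacher and Kobos \cite[Theorem~1.4]{grundbacherkobos}. Let the unit balls $K$ of $X$ and $L$ of $Y$ satisfy $K \subseteq L \subseteq RK$ with $R = d_{BM}(X,Y)$. Their Ader decomposition then provides a matrix
\[
	A \in R \conv \{ y a^T : y \in K,\ a \in L^\circ \} \cap \conv \{ z b^T : z \in L,\ b \in K^\circ \}
	\quad \text{with} \quad \tr(A) = R.
\]
In particular, the inequality
\begin{equation}
\label{eq:certificate}
	|\tr(AST)| \leq \|S\| \|T\|, \qquad T \colon X \to Y, \quad S \colon Y \to X,
\end{equation}
holds whenever one of $S$ and $T$ is the identity matrix. They point out that the decomposition is not sufficient for optimality in general. It would be sufficient if \eqref{eq:certificate} held for all $S$ and $T$, since $S = T^{-1}$ then gives $d_{BM}(X,Y) \geq \tr(A)$. We call an operator $A \colon X \to X$ satisfying \eqref{eq:certificate} for all $S$ and $T$ a \emph{trace certificate} for $(X,Y)$.

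By the separation theorem, the largest trace of a certificate equals
\begin{equation}
\label{eq:q}
	q(X,Y) = \inf \Big\{ \sum_i \|S_i\| \|T_i\| : \sum_i S_i T_i = I_X \Big\},
\end{equation}
where the sums are finite, $T_i \colon X \to Y$, and $S_i \colon Y \to X$. The number
\[
	d_w(X,Y) = \max \{ q(X,Y), q(Y,X) \}
\]
is the \emph{weak Banach--Mazur distance} introduced by Tomczak-Jaegermann \cite{tomczakweak}. It is at most $d_{BM}(X,Y)$, and it controls how much any operator ideal norm of the identity can change between $X$ and $Y$. For the cube and the Euclidean ball it equals $\sqrt{n}$.

The problem is to find the order of the largest weak distance in dimension $n$. Rudelson \cite{rudelson} proved the first bound of smaller order than $n$, with exponent $13/14$. The exponent was lowered to $5/6$ in the recent note \cite{note}, which also records the conjecture that $1/2$ is possible. Our main result is the following. Throughout, $C$ denotes absolute positive constants.

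\begin{theorem}
\label{thm:weak}
Let $X$ and $Y$ be normed spaces of dimension $n \geq 2$. Then
\[
	d_w(X,Y) \leq n^{7/10} (\log 2n)^C.
\]
\end{theorem}

We do not determine the optimal exponent, and we do not claim that it is $7/10$. Theorem~\ref{thm:weak} follows from a stronger statement, which bounds every eigenvalue of a certificate rather than only their sum. We list the complex eigenvalues $\lambda_1(A), \lambda_2(A), \ldots$ with multiplicity and in order of non-increasing modulus.

\begin{theorem}
\label{thm:eigen}
Let $X$ and $Y$ be normed spaces with $\dim X = N \geq \dim Y = n \geq 2$, and let $A$ be a trace certificate for $(X,Y)$. Then
\[
	|\lambda_d(A)| \leq \frac{n^{7/10} (\log 2N)^C}{d} \quad \text{for all } d = 1, \ldots, n.
\]
\end{theorem}

The case where $A$ is a multiple of the identity is of independent interest. Let $\rho(X,Y)$ be the smallest constant with $\|z\|_\pi \leq \rho(X,Y) \|z\|_\varepsilon$ for all $z \in X \otimes Y$, where $\|\cdot\|_\pi$ and $\|\cdot\|_\varepsilon$ are the \emph{projective} and \emph{injective} tensor norms. Aubrun, Lami, Palazuelos, Szarek, and Winter \cite{alpsw} identified this ratio with the advantage of global over local strategies in XOR games in general probabilistic theories. They proved that, up to logarithmic factors, it is at least $n^{1/6}$ for two spaces of dimension $n$, and at least $n^{1/8}$ if $n$ is the smaller of the two dimensions.

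\begin{corollary}
\label{cor:tensor}
Let $X$ and $Y$ be normed spaces with $\dim X = N \geq \dim Y = n \geq 2$. Then
\[
	\rho(X,Y) \geq \frac{n^{3/10}}{(\log 2N)^C}.
\]
\end{corollary}

Let us describe the proof and its debts. There are two standard sources of test operators for \eqref{eq:certificate}. Gaussian operators, estimated by Chevet's inequality, work well when the spaces have large Euclidean pieces. When they do not, random sampling produces vectors resembling the basis of $\ell_\infty^k$ in the space or its dual. Alternatives of this kind are the basis of \cite{rudelson,szarektomczak,alpsw}. Passing to blocks of vectors is a classical device going back to James, and discarding a few dimensions of a Euclidean domain in order to estimate eigenvalues is the idea behind Pietsch's Weyl numbers \cite{pietsch}.

Our proof departs from these arguments in two ways. First, we apply the sampling also to Gaussian blocks of the intermediate dimension $n^{3/5}$, so that two scales can be played against each other. Second, we do not look for a well-behaved piece of $X$ on which $A$ has large trace. We analyze only $Y$, and translate its structure into rules describing how $A$ acts on operators from a Euclidean space into $X$. We then find a class of such operators that is essentially invariant under $n^{3/10}A$, and iterate.

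The general estimates are collected in Section~\ref{sec:gaussian}, and the structure of $Y$ is analyzed in Section~\ref{sec:structure}. The invariant classes are constructed in Section~\ref{sec:invariant}. We deduce the results stated above in Section~\ref{sec:proofs}.

\section{Gaussian Estimates and Trimming}
\label{sec:gaussian}

The goal of this section is to turn bounds on summing norms into bounds on Gaussian averages. In Sections~\ref{sec:gaussian}--\ref{sec:invariant}, $n$ is larger than a suitable absolute constant and $N \geq n$. Normed spaces have dimension at most $N$, and the letter $H$ denotes Euclidean spaces of dimension at most $n+1$. We write $\alpha \lesssim \beta$ if $\alpha \leq C (\log N)^C \beta$, and we put
\[
	r = \lfloor n / \log^3 n \rfloor.
\]
To \emph{trim} an operator defined on $H$ means to restrict it to a subspace of codimension at most $r$. We keep the same name for the restricted operator.

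For $u \colon H \to X$ and a standard Gaussian vector $g$ in $H$, let
\[
	\ell(u) = \E \|ug\|
		\quad \text{and} \quad
	\ell^{(s)}(u) = \max \{ \ell(u|_V) : V \subseteq H,\ \dim V \leq s \}.
\]
The \emph{nuclear norm} $\nu(u)$ is the minimum of $\sum_j t_j$ over all representations $u = \sum_j t_j \langle \cdot, z_j \rangle x_j$ with $t_j \geq 0$ and unit vectors $z_j \in H$, $x_j \in X$. It is dual to the operator norm under the pairing $\tr(hu)$, where $h \colon X \to H$. None of these norms increases under restriction. We have $\ell^{(1)}(u) = \sqrt{2/\pi}\, \|u\|$,
\[
	\ell^{(s)}(u) \leq \sqrt{s}\, \|u\|, \qquad \ell^{(s)}(u) \leq \ell(u) \leq \nu(u),
\]
and $\ell(ua) \leq \|a\| \ell^{(s)}(u)$ for every operator $a$ of rank at most $s$ from a Euclidean space into $H$. We shall also use that the first and second moments of the norm of a Gaussian vector are equivalent, together with the following standard results.

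\begin{enumerate}[(F1)]
\item \emph{Chevet's inequality} \cite[Chapter~3]{ledouxtalagrand}. If $h \colon X \to H'$, $y \colon H \to Y$, and $\Gamma \colon H' \to H$ has independent standard Gaussian entries, then
\[
	\E \|y \Gamma h\| \leq C \big( \ell(y) \|h\| + \|y\| \ell(h^*) \big).
\]
\item \emph{$K$-convexity and the $\ell$-position} (Pisier; Figiel and Tomczak-Jaegermann; see \cite[Chapters~2 and~3]{pisier}). For any $u \colon H \to X$,
\[
	\ell(u) \leq C \log(2 \dim X) \sup \{ \tr(hu) : h \colon X \to H,\ \ell(h^*) \leq 1 \}.
\]
If $\dim Y = n$, there is an invertible $y \colon \ell_2^n \to Y$ with $\ell(y) \ell((y^{-1})^*) \leq C n \log n$.
\item \emph{Matrix Chernoff bound} \cite[Theorem~5.1.1]{tropp}. Independent positive semi-definite contractions $Z_l$ on $H$ satisfy $\E \| \sum_l Z_l \| \leq 2 \| \sum_l \E Z_l \| + \log \dim H$.
\end{enumerate}

We begin with the sampling estimate.

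\begin{lemma}
\label{lem:sampling}
Let $u \colon H \to X$, and let $a \colon \ell_2^s \to H$ be a random contraction with $\|\E aa^*\| \leq 1/R$. Let $\xi_1, \ldots, \xi_k$ be independent copies of $ag$, where $g$ is a standard Gaussian vector independent of $a$. Then
\[
	\E \max_{\pm} \Big\| \sum_{l=1}^k \pm u \xi_l \Big\|
	\lesssim \frac{k}{\sqrt{R}} \|u\| + \sqrt{1 + \frac{k}{R}}\; \ell^{(ks)}(u).
\]
\end{lemma}
\begin{proof}
The maximum equals $\sup_z \sum_l |\langle \xi_l, z \rangle|$, where $z$ runs over the image under $u^*$ of the unit ball of $X^*$. For each such $z$,
\[
	\E |\langle \xi_l, z \rangle| \leq (\E |a^* z|^2)^{1/2} \leq \|u\| / \sqrt{R}.
\]
Symmetrization and the contraction principle \cite[Theorem~4.12]{ledouxtalagrand}, together with the symmetry of the $\xi_l$, therefore bound the left-hand side by
\[
	\frac{k}{\sqrt{R}} \|u\| + C\, \E \Big\| u \sum_{l=1}^k \xi_l \Big\|.
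\]
Write $\xi_l = a_l g_l$ and $b = (a_1, \ldots, a_k) \colon \ell_2^{ks} \to H$. Conditionally on the $a_l$, the last expectation is $\ell(ub) \leq \|b\| \ell^{(ks)}(u)$. Since $\|b\|^2 = \| \sum_l a_l a_l^* \|$, the claim follows from (F3).
\end{proof}

For an operator $B \colon X \to X$, its \emph{$1$-summing norm with $k$ vectors} is
\[
	\pi_k(B) = \max \Big\{ \sum_{l=1}^k \|B x_l\| : \max_{\pm} \Big\| \sum_{l=1}^k \pm x_l \Big\| \leq 1 \Big\}.
\]
The next lemma shows that a bound on $\pi_k(B)$ transfers information about $u$ at the scale $ks$ to information about $Bu$ at the scale $s$. For $s=1$, it estimates the operator norm of $Bu$.

\begin{lemma}
\label{lem:summing}
Let $B \colon X \to X$ and $u \colon H \to X$, and let $k \geq 1$ and $1 \leq s \leq r$ be integers. Then $Bu$ can be trimmed so that
\[
	\ell^{(s)}(Bu) \lesssim \pi_k(B) \left( \sqrt{\frac{s}{n}}\, \|u\| + \frac{1}{k} \sqrt{1 + \frac{ks}{n}}\; \ell^{(ks)}(u) \right).
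\]
\end{lemma}
\begin{proof}
Let $R = \lfloor r/s \rfloor \gtrsim n/s$. Choose subspaces $H_1, \ldots, H_R$ of dimension at most $s$ one after another, with $H_i$ maximizing $\ell(Bu|_{H_i})$ among the subspaces orthogonal to all previous ones. Put $\tau = \ell(Bu|_{H_R})$. Then $\ell(Bu|_{H_i}) \geq \tau$ for all $i$, and $\ell^{(s)}(Bu) \leq \tau$ on the orthogonal complement of $H_1 + \ldots + H_R$, which has codimension at most $r$.

Let $a$ be a partial isometry from $\ell_2^s$ onto $H_i$, where $i \in \{1, \ldots, R\}$ is uniformly random. Then $\|\E aa^*\| \leq 1/R$, and in the notation of Lemma~\ref{lem:sampling},
\[
	k \tau \leq \E \sum_{l=1}^k \|B u \xi_l\| \leq \pi_k(B)\, \E \max_{\pm} \Big\| \sum_{l=1}^k \pm u \xi_l \Big\|.
\]
That lemma now gives the required bound on $\tau$.
\end{proof}

Estimates obtained by duality will be used through the following splitting.

\begin{lemma}
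\label{lem:splitting}
Let $w \colon H \to X$ satisfy $|\tr(hw)| \leq \alpha \ell(h^*) + \beta \|h\|$ for all $h \colon X \to H$. Then, after trimming, $w = w' + w''$ with
\[
	\ell(w') \lesssim \alpha, \qquad \nu(w'') \leq \beta, \qquad \|w''\| \lesssim \beta / \sqrt{n}.
\]
\end{lemma}
\begin{proof}
The right-hand side of the assumption is the support function of a Minkowski sum of two convex sets. Hence $w = w' + w''$, where $|\tr(hw')| \leq \alpha \ell(h^*)$ for all $h$ and $\nu(w'') \leq \beta$. By (F2), we have $\ell(w') \lesssim \alpha$.

There is nothing more to show if $\dim H \leq r$. Otherwise, choose orthonormal vectors $e_1, \ldots, e_r$, each maximizing $\|w'' e_i\|$ subject to being orthogonal to the previous ones. Minkowski's inequality, applied to a nuclear representation of $w''$, gives $(\sum_i \|w'' e_i\|^2)^{1/2} \leq \nu(w'')$. Thus, $\|w''\| \leq \|w'' e_r\| \leq \beta / \sqrt{r}$ on the orthogonal complement of the $e_i$.
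\end{proof}

We close the section with a dual counterpart of Lemma~\ref{lem:summing}.

\begin{lemma}
\label{lem:dual}
Let $B \colon X \to X$, $u \colon H \to X$, and $1 \leq k \leq n$, and put $t = \pi_k(B^*) \nu(u)$. Then, after trimming twice, $Bu = w' + w''$ with
\[
	\ell(w') \lesssim t/k, \qquad \nu(w'') \lesssim t / \sqrt{n}, \qquad \|w''\| \lesssim t/n.
\]
\end{lemma}
\begin{proof}
We may assume that $u = \sum_j t_j \langle \cdot, z_j \rangle x_j$ with unit vectors $z_j, x_j$ and $\sum_j t_j = \nu(u) = 1$. The operator $\sum_j t_j z_j z_j^T$ has trace $1$, so its norm is at most $1/r$ on an invariant subspace $V$ of codimension at most $r$. Let $z$ equal the orthogonal projection of $z_j$ onto $V$ with probability $t_j$. Then $|z| \leq 1$ and $\|\E zz^T\| \leq 1/r$. For any $h \colon X \to V$,
\[
	|\tr(h B u|_V)| = \Big| \sum_j t_j \langle h B x_j, z_j \rangle \Big| \leq \E \|B^* h^* z\|.
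\]
We apply Lemma~\ref{lem:sampling} to $h^* \colon V \to X^*$, with $s=1$, $R = r$, and $a(1) = z$. This yields
\[
	k\, \E \|B^* h^* z\| \leq C \pi_k(B^*)\, \E \max_{\pm} \Big\| \sum_{l=1}^k \pm h^* \xi_l \Big\|
	\lesssim \pi_k(B^*) \left( \frac{k}{\sqrt{n}} \|h\| + \ell(h^*) \right).
\]
It remains to use Lemma~\ref{lem:splitting}.
\end{proof}

\section{Inequalities Satisfied by Trace Certificates}
\label{sec:structure}

From now on, $\dim Y = n$ and $A$ is a trace certificate for $(X,Y)$. Note that $A^*$ is then a trace certificate for $(X^*,Y^*)$, and that testing \eqref{eq:certificate} with operators of rank one gives $\|A\| \leq 1$. In this section we extract from $Y$ all the information needed about $A$. The first step is to select a Euclidean piece of $Y$ whose operator norms cannot be reduced much by trimming.

\begin{lemma}
\label{lem:position}
There exist a Euclidean space $H$ with $\dim H \gtrsim n$ and operators $y \colon H \to Y$, $v \colon Y \to H$ with $vy = I_H$ such that
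\begin{enumerate}[(i)]
\item $\ell(y) \ell(v^*) \lesssim n$ and $\|y\| \|v\| \leq 2 \sqrt{n}$, and
\item $\|y|_V\| \geq \frac{1}{2} \|y\|$ and $\|v^*|_V\| \geq \frac{1}{2} \|v\|$ for every subspace $V \subseteq H$ of codimension at most $2r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $y_0 \colon \ell_2^n \to Y$ as in (F2). By John's theorem, there is $w \colon \ell_2^n \to Y$ with $\|w\| \|w^{-1}\| \leq \sqrt{n}$. After composing $w$ with an orthogonal map, we have $y_0 = wD$ for a positive definite $D$. Since $\|y_0\| \|y_0^{-1}\| \leq C n \log n$, the condition number of $D$ is at most $n^2$. Hence, for some $t > 0$, the eigenvectors of $D$ with eigenvalues in $[t,2t]$ span a subspace $H$ of dimension at least $n / (4 \log n)$. Let $y = y_0|_H$ and $v = P_H y_0^{-1}$, where $P_H$ is the orthogonal projection. Then $\|y\| \leq 2t \|w\|$ and $\|v\| \leq \|w^{-1}\| / t$, so (i) holds.

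If (ii) fails for some $V$, we replace $(H,y,v)$ by $(V, y|_V, P_V v)$. This preserves (i) and the identity $vy = I$, and it at least halves the product $\|y\| \|v\|$. The product is at least $1$ on a non-zero space, so the process stops after at most $\log n$ steps. It removes at most $2n / \log^2 n$ dimensions in total.
\end{proof}

The second step relates the summing norms of $A$ to those of the identity of $Y$.

\begin{lemma}
\label{lem:product}
For every $k \geq 1$, we have $\pi_k(A)\, \pi_k(I_Y) \leq k$.
\end{lemma}
\begin{proof}
Let $x_1, \ldots, x_k \in X$ and $y_1, \ldots, y_k \in Y$ be two systems all of whose signed sums have norm at most $1$. Choose functionals $h_l$ and $f_l$ of norm $1$ with $h_l(Ax_l) = \|Ax_l\|$ and $f_l(y_l) = \|y_l\|$. For independent random signs $\varepsilon_l$ and an independent uniformly random permutation $\sigma$, the operators
\[
	T = \sum_{l=1}^k \varepsilon_l h_l(\cdot)\, y_{\sigma(l)}
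		\quad \text{and} \quad
	S = \sum_{l=1}^k \varepsilon_l f_{\sigma(l)}(\cdot)\, x_l
\]
are contractions. Therefore, $1 \geq \E \tr(AST) = \frac{1}{k} \sum_l \|Ax_l\| \sum_l \|y_l\|$.
\end{proof}

We can now state the main result of this section. The numbers $G$ and $G^*$ below measure, on a logarithmic scale, the Euclidean behavior of $Y$ and $Y^*$. Large values strengthen (i), while small values force small summing norms.

\begin{proposition}
\label{prop:structure}
There exist $G, G^* \geq 0$ with $G + G^* \geq \frac{1}{2}$ such that the following hold.
\begin{enumerate}[(i)]
\item For all $u \colon H' \to X$ and $h \colon X \to H'$,
\[
	|\tr(hAu)| \lesssim \big( \|u\| + n^{-G^*} \ell(u) \big) \big( \|h\| + n^{-G} \ell(h^*) \big).
\]
\item If $G \leq \frac{1}{10}$, then $\pi_k(A) \lesssim n^{1/10}$ for $k = \lceil n^{3/5} \rceil$.
\item If $\frac{1}{10} \leq G \leq \frac{3}{10}$, then there are $\kappa \in \{ \frac{2}{5}, \frac{3}{5} \}$ and a real $c$ such that $\pi_k(A) \lesssim n^c$ for $k = \lceil n^\kappa \rceil$, and
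\begin{equation}
\label{eq:c}
	c \leq \kappa + G - \frac{3}{5}, \qquad c \leq \frac{\kappa}{2} - \frac{1}{10} \leq \frac{1}{5}.
\end{equation}
\end{enumerate}
Statements (ii) and (iii) also hold with $A^*$ and $G^*$ in place of $A$ and $G$.
\end{proposition}
\begin{proof}
Take $H, y, v$ from Lemma~\ref{lem:position}. Since $\dim H = \E \langle v^* g, yg \rangle \leq C \ell(y) \ell(v^*)$, we have
\[
	\frac{\ell(y)}{\|y\|} \cdot \frac{\ell(v^*)}{\|v\|} \gtrsim \sqrt{n}.
\]
We can thus choose a factor $2 \leq \Lambda \lesssim 1$ such that the numbers defined by $n^G = \Lambda \ell(y) / \|y\|$ and $n^{G^*} = \Lambda \ell(v^*) / \|v\|$ are non-negative and satisfy $G + G^* \geq \frac{1}{2}$.

For (i), let $\Gamma \colon H' \to H$ be a standard Gaussian matrix, and put $T = y \Gamma h$ and $S = u \Gamma^* v$. Then $\E\, ST = (\dim H)\, uh$. By \eqref{eq:certificate}, the Cauchy--Schwarz inequality, and (F1),
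\begin{align*}
	(\dim H)\, |\tr(hAu)|
	& \leq C\, \E \|S\|\, \E \|T\| \\
	& \lesssim \ell(v^*) \big( \|u\| + n^{-G^*} \ell(u) \big) \cdot \ell(y) \big( \|h\| + n^{-G} \ell(h^*) \big).
\end{align*}
This proves (i), because $\ell(y) \ell(v^*) \lesssim n \lesssim \dim H$.

For (ii) and (iii), normalize $\|y\| = 1$, so that $\ell(y) \leq n^G$. Put $k_1 = \lceil n^{3/5} \rceil$ and $k_2 = \lceil n^{2/5} \rceil$. Let $V \subseteq H$ have codimension at most $r$. We apply Lemma~\ref{lem:summing} to $B = I_Y$ and $u = y|_V$, with $s = 1$ and $k = k_1$. By Lemma~\ref{lem:position}~(ii), the trimmed operator still has norm at least $\frac{1}{2}$, so
\[
	1 \lesssim \pi_{k_1}(I_Y) \big( n^{-1/2} + n^{-3/5} \ell^{(k_1)}(y|_V) \big).
\]
Together with Lemma~\ref{lem:product}, this gives
\begin{equation}
\label{eq:first_scale}
	\pi_{k_1}(A) \lesssim n^{1/10} + \ell^{(k_1)}(y|_V).
\end{equation}
Taking $V = H$ yields (ii). For $\frac{1}{10} \leq G \leq \frac{1}{5}$, it also yields (iii) with $\kappa = \frac{3}{5}$ and $c = G$.

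Finally, suppose that $\frac{1}{5} \leq G \leq \frac{3}{10}$. If $\pi_{k_2}(I_Y) \geq n^{3/5 - G}$, then Lemma~\ref{lem:product} gives (iii) with $\kappa = \frac{2}{5}$ and $c = G - \frac{1}{5}$. Otherwise, Lemma~\ref{lem:summing} with $s = k_1$ and $k = k_2$ provides a subspace $V$ of codimension at most $r$ with
\[
	\ell^{(k_1)}(y|_V) \lesssim n^{3/5 - G} \big( n^{-1/5} + n^{G - 2/5} \big) \leq 2 n^{1/5}.
\]
Now \eqref{eq:first_scale} gives (iii) with $\kappa = \frac{3}{5}$ and $c = \frac{1}{5}$. The statements about $A^*$ follow by the same argument applied to $v^* \colon H \to Y^*$.
\end{proof}

\section{Invariant Classes of Operators}
\label{sec:invariant}

The conclusions of Proposition~\ref{prop:structure} are symmetric under replacing $(X,Y,A)$ by $(X^*,Y^*,A^*)$ and exchanging $G$ with $G^*$. As we are interested only in the eigenvalues of $A$, we may and do assume that
\[
	G \leq G^*.
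\]
We put $B = n^{3/10} A$. The goal of this section is to find a class of operators $H \to X$ that $B$ preserves, up to trimming and logarithmic factors. We first record two consequences of Proposition~\ref{prop:structure}~(i).

\begin{lemma}
\label{lem:rules}
Let $u \colon H \to X$.
\begin{enumerate}[(i)]
\item If $\|u\| \leq 1$ and $\ell(u) \leq n^{G^*}$, then, after trimming, $Bu = w' + w''$ with
\[
	\ell(w') \lesssim n^{3/10 - G}, \qquad \nu(w'') \lesssim n^{3/10}, \qquad \|w''\| \lesssim n^{-1/5}.
\]
\item After trimming, $\|Bu\| \lesssim n^{3/10 - G_0} \|u\|$, where $G_0 = \min \{ G, \frac{3}{10} \}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from Proposition~\ref{prop:structure}~(i) and Lemma~\ref{lem:splitting}.

For (ii), let $k = \lceil n^{2G_0} \rceil \leq r$. We may assume that $\dim H > r$. Choose orthonormal vectors $e_1, \ldots, e_k$, each maximizing $\|Aue_i\|$ subject to being orthogonal to the previous ones. Then $\tau = \|Aue_k\|$ bounds the norm of $Au$ on the orthogonal complement of their span $V$. Let $h_i$ be functionals of norm $1$ with $h_i(Aue_i) = \|Aue_i\|$, and define $h = \sum_i h_i(\cdot) e_i \colon X \to V$. We have
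\[
	\|h\| \leq \sqrt{k}, \qquad \ell(h^*) \leq \sqrt{k}\, \|h\|, \qquad \ell(u|_V) \leq \sqrt{k}\, \|u\|.
\]
Since $\sqrt{k} \leq 2 n^{G} \leq 2 n^{G^*}$, Proposition~\ref{prop:structure}~(i) gives $k \tau \leq \tr(hAu|_V) \lesssim \sqrt{k}\, \|u\|$.
\end{proof}

\begin{proposition}
\label{prop:invariant}
There exist a number $1 \leq M \lesssim 1$ and a class $\CU$ of operators from Euclidean spaces of dimension at most $n+1$ into $X$ with the following properties.
\begin{enumerate}[(i)]
\item Every $u$ with $\ell(u) \leq \frac{1}{2}$ belongs to $\CU$, and every $u \in \CU$ satisfies $\|u\| \leq 3$.
\item For every $u \in \CU$, there is a subspace $V$ of its domain, of codimension at most $10r$, such that $Bu|_V \in M \CU$.
\end{enumerate}
\end{proposition}
\begin{proof}
We distinguish four cases. In each of them, $\CU$ is convex on any fixed domain and is closed under restriction, and (i) is immediate from its definition. Estimates that require different trimmings hold simultaneously on the intersection of the corresponding subspaces. We never use more than ten trimmings, and we do not mention them below.

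\medskip
\noindent\emph{Case 1: $G \geq \frac{3}{10}$.} We take $\CU = \{ u : \|u\| \leq 1 \}$ and apply Lemma~\ref{lem:rules}~(ii).

\medskip
\noindent\emph{Case 2: $G \leq \frac{1}{10}$.} Let $k = \lceil n^{3/5} \rceil$, so that $\pi_k(B) \lesssim n^{2/5}$ by Proposition~\ref{prop:structure}~(ii). We take
\[
	\CU = \{ u : \|u\| \leq 1,\ \ell^{(k)}(u) \leq n^{1/5},\ \ell(u) \leq n^{3/10} \}.
\]
For $u \in \CU$, Lemma~\ref{lem:summing} with $s = 1$ and with $s = k$ gives
\begin{align*}
	\|Bu\| & \lesssim n^{2/5} \big( n^{-1/2} + n^{-3/5} n^{1/5} \big) \lesssim 1, \\
	\ell^{(k)}(Bu) & \lesssim n^{2/5} \big( n^{-1/5} + n^{-3/5} n^{1/10} n^{3/10} \big) \lesssim n^{1/5}.
\end{align*}
Since $G^* \geq \frac{2}{5}$, Lemma~\ref{lem:rules}~(i) applies as well and yields $\ell(Bu) \leq \ell(w') + \nu(w'') \lesssim n^{3/10}$.

\medskip
In the remaining two cases we have $\frac{1}{10} \leq G \leq \frac{3}{10}$. We take $\kappa$, $c$, and $k$ from Proposition~\ref{prop:structure}~(iii), and define
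\begin{align*}
	\CU_1 & = \{ u : \|u\| \leq 1,\ \ell(u) \leq n^{3/10 - G} \}, \\
	\CU_2 & = \{ u : \|u\| \leq n^{-1/5},\ \nu(u) \leq n^{3/10} \}, \\
	\CU_3 & = \{ u : \|u\| \leq n^{1/10 - G},\ \ell(u) \leq n^{G^*} \}.
\end{align*}
We write $Bu \prec \CU'$ if, after trimming, $Bu \in M \CU'$ for some $M \lesssim 1$. Lemma~\ref{lem:rules}~(i) and the inequality $\|w'\| \leq \|Bu\| + \|w''\|$ show that
\begin{equation}
\label{eq:step}
	\|u\| \leq 1, \quad \ell(u) \leq n^{G^*}, \quad \|Bu\| \lesssim 1
	\qquad \Longrightarrow \qquad
	Bu \prec \CU_1 + \CU_2.
\end{equation}
If $u \in \CU_1$, then $\ell(u) \leq n^{G^*}$ because $G + G^* \geq \frac{1}{2}$. Moreover, Lemma~\ref{lem:summing} with $s=1$ and \eqref{eq:c} give
\[
	\|Bu\| \lesssim n^{3/10 + c} \big( n^{-1/2} + n^{3/10 - G - \kappa} \big) \lesssim 1.
\]
Hence, $Bu \prec \CU_1 + \CU_2$ for all $u \in \CU_1$.

\medskip
\noindent\emph{Case 3: $\frac{1}{10} \leq G \leq \frac{3}{10} \leq G^*$.} We take $\CU = \CU_1 + \CU_2$, and only need to treat $u \in \CU_2$. Here, $\ell(u) \leq \nu(u) \leq n^{G^*}$ and $\ell^{(k)}(u) \leq \sqrt{k}\, n^{-1/5}$. By Lemma~\ref{lem:summing} with $s=1$ and \eqref{eq:c},
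\[
	\|Bu\| \lesssim n^{3/10 + c} \big( n^{-7/10} + n^{-\kappa/2 - 1/5} \big) \lesssim 1.
\]
Thus, \eqref{eq:step} gives $Bu \prec \CU_1 + \CU_2$.

\medskip
\noindent\emph{Case 4: $G \leq G^* \leq \frac{3}{10}$.} Now $G \geq \frac{1}{2} - G^* \geq \frac{1}{5}$. We take $\CU = \CU_1 + \CU_2 + \CU_3$. If $u \in \CU_3$, then Lemma~\ref{lem:rules}~(ii) gives $\|Bu\| \lesssim n^{2/5 - 2G} \leq 1$, so $Bu \prec \CU_1 + \CU_2$ by \eqref{eq:step}.

It remains to treat $u \in \CU_2$. Let $\kappa^*$ and $c^*$ be the numbers provided by Proposition~\ref{prop:structure}~(iii) for $A^*$. Lemma~\ref{lem:dual} applies with $k = \lceil n^{\kappa^*} \rceil$ and $t \lesssim n^{3/5 + c^*}$. By \eqref{eq:c} for $\kappa^*$, $c^*$, and $G^*$, it gives $Bu = w' + w''$ with
\[
	\ell(w') \lesssim n^{3/5 + c^* - \kappa^*} \leq n^{G^*}, \qquad
	\nu(w'') \lesssim n^{3/10}, \qquad
	\|w''\| \lesssim n^{-1/5}.
\]
Finally, Lemma~\ref{lem:rules}~(ii) shows that
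\[
	\|w'\| \leq \|Bu\| + \|w''\| \lesssim n^{1/10 - G} + n^{-1/5} \lesssim n^{1/10 - G}.
\]
Therefore, $Bu \prec \CU_3 + \CU_2$, which completes the proof.
\end{proof}

\section{Eigenvalues, the Weak Distance, and Tensor Norms}
\label{sec:proofs}

We now iterate Proposition~\ref{prop:invariant}. A logarithmic number of steps is enough to make the choice of the starting operator irrelevant, and the total number of discarded dimensions remains small.

\begin{proof}[Proof of Theorem~\ref{thm:eigen}]
Since $\|A\| \leq 1$, we may assume that $n$ is large. We first consider $d = n$. As in Section~\ref{sec:invariant}, let $G \leq G^*$ and $B = n^{3/10} A$.

By the real Schur form, $B$ has an invariant subspace $F$ of dimension $m \in \{n, n+1\}$ on which all eigenvalues have modulus at least $|\lambda_n(B)|$. John's theorem gives $u_0 \colon \ell_2^m \to F$ with $\|u_0\| \leq 1$ and $\|u_0^{-1}\| \leq \sqrt{m}$. Viewed as an operator into $X$, the map $u_0 / (2\sqrt{m})$ belongs to $\CU$. Let $J = \lceil \log n \rceil$. Applying Proposition~\ref{prop:invariant} $J$ times, we obtain a subspace $V \subseteq \ell_2^m$ of codimension at most $10Jr \leq m/J$ with
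\[
	\|B^J u_0|_V\| \leq 6 \sqrt{m}\, M^J.
\]
The operator $Q = u_0^{-1} B^J u_0$ on $\ell_2^m$ thus satisfies $\|Q|_V\| \leq 6m M^J$. Since $\|B\| \leq n^{3/10}$, it also satisfies $\|Q\| \leq \sqrt{m}\, n^{3J/10}$. Hadamard's inequality, in an orthonormal basis extending one of $V$, gives
\[
	|\lambda_n(B)|^{Jm} \leq |\det Q| \leq \big( \sqrt{m}\, n^{3J/10} \big)^{m/J} \big( 6m M^J \big)^m.
\]
Taking roots and using $J \geq \log n$, we get $|\lambda_n(B)| \leq CM$. Hence,
\begin{equation}
\label{eq:last}
	|\lambda_n(A)| \leq n^{-3/10} (\log 2N)^C.
\end{equation}

For general $d \leq n$, let $p = \lceil n/d \rceil \leq 2n/d$. Let $\widetilde{X}$ be the $\ell_2$-sum of $p$ copies of $X$, with coordinate inclusions $\iota_i$ and projections $P_i$, and let $\widetilde{A} = \frac{1}{p} (A \oplus \ldots \oplus A)$. For $T \colon \widetilde{X} \to Y$ and $S \colon Y \to \widetilde{X}$,
\[
	|\tr(\widetilde{A} S T)| \leq \frac{1}{p} \sum_{i=1}^p |\tr(A (P_i S)(T \iota_i))| \leq \|S\| \|T\|.
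\]
So $\widetilde{A}$ is a trace certificate for $(\widetilde{X},Y)$. Moreover, $\dim \widetilde{X} \leq N^2$ and $|\lambda_n(\widetilde{A})| \geq |\lambda_d(A)| / p$. The claim follows from \eqref{eq:last} applied to $\widetilde{A}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
By \eqref{eq:q}, $q(X,Y)$ is the gauge of $I_X$ with respect to the origin-symmetric convex body
\[
	\conv \{ ST : T \colon X \to Y,\ S \colon Y \to X,\ \|S\|, \|T\| \leq 1 \}
\]
in the space of operators on $X$. Its polar under the trace pairing is the set of trace certificates. Hence, $q(X,Y) = \tr(A)$ for some certificate $A$, and Theorem~\ref{thm:eigen} gives
\[
	q(X,Y) \leq \sum_{d=1}^n |\lambda_d(A)| \leq n^{7/10} (\log 2n)^C (1 + \log n).
\]
The same bound holds for $q(Y,X)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tensor}]
Identify $X \otimes Y$ with the space of operators $T \colon X^* \to Y$. The injective norm is then the operator norm, and the projective norm is the maximum of $\tr(ST)$ over all contractions $S \colon Y \to X^*$. Consequently, $\rho(X,Y)^{-1} I_{X^*}$ is a trace certificate for $(X^*,Y)$. It remains to apply Theorem~\ref{thm:eigen} with $d = n$.
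\end{proof}

We end by returning to the optimality conditions from which we started.

\begin{remark}
Suppose that $d_{BM}(X,Y) > n^{7/10} (\log 2n)^C$, as is the case for Gluskin's spaces in large dimensions. By Theorem~\ref{thm:weak}, no matrix arising from an Ader decomposition of an optimal position is then a trace certificate. Moreover, for Gluskin's spaces every trace certificate underestimates the distance by a factor of at least $n^{3/10}$, up to logarithms.
\end{remark}

\end{document}
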